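\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\bP}{\overline\Phi}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Exact asymptotics for large local densities]{Exact asymptotics for large values of stable bifurcating autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an equivalent of the number $Z_n[a_n,\infty)$ of individuals above a high level in a stable bifurcating autoregressive process with coefficients $0<\beta\le\alpha$, for levels all the way up to the maximum. For $\alpha>1$, Bansaye and Bitseki Penda obtained the exponential growth rate, in probability and for part of the levels, and left almost sure convergence open. We give almost sure equivalents in the whole range and determine exactly when the law of large numbers holds. The maximum divided by $\alpha^n$ has a positive random limit. For $\alpha\le1$, including the borderline case $\alpha=1$, the law of large numbers holds up to the extreme values, which have Poisson statistics.
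\end{abstract}
\maketitle

\section{Introduction}
A bifurcating autoregressive (BAR) process attaches a real value to each vertex of the binary tree. We label generation $n$ by the words of $\GG_n=\{0,1\}^n$ and set $X_\varnothing=x_0$ and
$$X_{u0}=\alpha X_u+\eta_{u0},\qquad X_{u1}=\beta X_u+\eta_{u1},$$
where $0<\beta\le\alpha$. The pairs $(\eta_{u0},\eta_{u1})$ are i.i.d.\ centered Gaussian vectors with unit variances and correlation $\rho\in(-1,1)$. We take $x_0$ deterministic. An independent random initial value is handled by conditioning on it.

The symmetric model is due to Cowan and Staudte \cite{CS}. Guyon \cite{Gu} proved limit theorems for the bulk of the population in the asymmetric model, with a view to cellular aging. Large values were studied by Bansaye and Bitseki Penda \cite{BB}, whose paper is our starting point. Our references to their statements are to the arXiv version of December 2019. The objects of interest are
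$$Z_n[a,\infty)=\#\{u\in\GG_n:X_u\ge a\},\qquad M_n=\max_{u\in\GG_n}X_u .$$

\subsection{Stability and the random lineage}
Let $(\theta_k)_{k\geq1}$ be i.i.d., equal to $\alpha$ or $\beta$ with probability $1/2$, and put $P_k=\theta_1\cdots\theta_k$ and $S_k=\log P_k$. Let $(\ep_k)_{k\geq0}$ be an independent sequence of i.i.d.\ standard Gaussian variables. Reading its lineage backwards, we see that the value of a uniformly chosen individual of $\GG_n$ is distributed as
$$Y_n=P_nx_0+\sum_{k=0}^{n-1}P_k\ep_k .$$
We always assume the stability condition $\alpha\beta<1$. The stationary law $\pi$ is then that of $Y=\sum_{k\ge0}P_k\ep_k$. Given the $\theta_k$, this variable is centered Gaussian with variance $A^2=\sum_{k\ge0}P_k^2$.

\subsection{Local densities in the stable case: main results}
Let $a_n\to\infty$.

\smallskip
$i)$ \emph{Case $\alpha\le1$.} For $\alpha<1$, the almost sure limit of $n^{-1}\log Z_n[x\sqrt n,\infty)$ is found in \cite[Theorem 3]{BB}. The case $\alpha=1$ is left open there. Put $m_n=2^n\pi[a_n,\infty)$. In both cases, Theorem \ref{T1} shows that $Z_n[a_n,\infty)\sim m_n$ a.s.\ when $m_n/\log n\to\infty$, and that $Z_n[a_n,\infty)$ is asymptotically Poisson when $m_n$ converges. Proposition \ref{P1} gives an explicit equivalent of $m_n$.

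\smallskip
$ii)$ \emph{Case $\alpha>1$.} Set $\Lambda(s)=\log\frac{\alpha^s+\beta^s}2$. Let $\kappa$ be its positive zero and $\mu=\Lambda'(\kappa)\in(0,\log\alpha)$. Theorem 4 of \cite{BB} states that
$$n^{-1}\log Z_n[c^n,\infty)\to\log2-\kappa\log c\quad\text{in probability}$$
when $0<\kappa\log c<-\min\Lambda$. By convexity, this is a strict part of the range $0<\log c<\mu$. Our main result, Theorem \ref{T2}, gives \emph{almost sure equivalents} at all levels. There are three regimes.
\begin{itemize}
\item If $\limsup n^{-1}\log a_n\le\mu$, the equivalent is deterministic. It is $m_n$ times a binomial tail probability.
\item If $n^{-1}\log a_n$ has a limit in $(\mu,\log\alpha)$, it is a binomial coefficient times a random factor.
\item If $n^{-1}\log a_n\to\log\alpha$, the index of the binomial coefficient is random too.
\end{itemize}
In particular, the law of large numbers holds in the first regime and only there.

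\smallskip
For a single lineage, the power tail of $\pi$ goes back to Kesten \cite{Ke} and Goldie \cite{Go}; see Kevei \cite{Kv} for the arithmetic case. Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ} obtained sharp finite-time exceedance probabilities for perpetuities, in which the threshold $\mu$ already appears. These works concern probabilities and not the random population.

In the first regime we apply Goldie's implicit renewal idea pathwise, to the empirical tail of each generation. (Jelenkovi\'c and Olvera-Cravioto \cite{JO} use it on trees for a different purpose, namely distributional fixed points.) The random factor in the second regime plays the role of Biggins' martingale limit for branching random walks \cite{Bi}.

\subsection{Extremal value}
For $\alpha\le1$ we obtain a Gumbel limit for $M_n$. See \cite{BBCM} for related results on branching Ornstein--Uhlenbeck processes. For $\alpha=1$ the maximum moves at the linear speed $\sqrt{(\log2)/2}$. For $\alpha>1$ we prove that
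$$\alpha^{-n}M_n\to M\in(0,\infty)\quad\text{a.s.}$$
This corrects Corollary 2 of \cite{BB}, where the exponential rate is stated to be $(\log2)/\kappa$. That number exceeds $\log\alpha$, since $\alpha^\kappa=2-\beta^\kappa<2$.

\subsection{Notation}
For a word $u$, let $|u|$ be its length, $|u|_1$ its number of ones and $u|k$ its prefix of length $k$. With $\Pi_u=\alpha^{|u|-|u|_1}\beta^{|u|_1}$, we have for $0\le K\le|u|$
\begin{equation}\label{dec}
X_u=\frac{\Pi_u}{\Pi_{u|K}}X_{u|K}+\sum_{k=K+1}^{|u|}\frac{\Pi_u}{\Pi_{u|k}}\,\eta_{u|k}.
\end{equation}
The standard Gaussian density and tail are $\varphi$ and $\bP$. We set $\lambda=\sqrt{2\log2}$, $h=\log(\alpha/\beta)$ and, if $\alpha<1$, $\sigma^2=1/(1-\alpha^2)$. We write $Y'$ and $A'$ for independent copies of $Y$ and $A$. Positive constants $c,C$ may change from line to line, and $C_\omega$ is an a.s.\ finite random constant. We put $\binom nj=0$ for $j<0$. The classical results (A1)--(A3) are stated in the Appendix.

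\section{Large deviations along the random lineage}

\subsection{The strictly stable and borderline cases}
General results on light-tailed perpetuities can be found in \cite{GG,BDIM}. Here the tail can be computed directly.

\begin{prop}\label{P1}
Let $a\to\infty$.

$i)$ If $\alpha<1$, then $\pi[a,\infty)\sim\bP(a/\sigma)\,a^{-\chi}\,\Psi(\log a)$. For $\beta=\alpha$ we have $\chi=0$ and $\Psi=1$. For $\beta<\alpha$ we have $\chi=\log2/\log(1/\alpha)$, and $\Psi$ is the positive continuous periodic function
$$\Psi(\log a)=\frac12\sum_{\ell\in\ZZ}(a\alpha^\ell)^\chi\,\EE\exp\Big(-\frac{(a\alpha^\ell)^2(\alpha^2\sigma^2-\beta^2A^2)}{2\sigma^4}\Big).$$

$ii)$ If $\alpha=1$, then $\EE e^{tY}<\infty$ for $|t|<\lambda$, and
$$\pi[a,\infty)\sim C_\beta e^{-\lambda a},\qquad C_\beta=\lambda^{-2}\prod_{j\ge1}\big(2^{1-\beta^{2j}}-1\big)^{-1}.$$
\end{prop}

\begin{proof}
The case $\alpha=\beta$ is immediate. Otherwise let $L$ be the number of $\alpha$'s before the first $\beta$ in $(\theta_k)$, so that $\PP(L=\ell)=2^{-\ell-1}$.

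$i)$ We have $\sigma^2-A^2=\alpha^{2L}V$, where $V=\alpha^2\sigma^2-\beta^2A'^2$ is independent of $L$ and lies in $[\sigma^2(\alpha^2-\beta^2),\sigma^2]$. Put $y_\ell=a\alpha^\ell$, so that $y_\ell^\chi=a^\chi2^{-\ell}$. Since $1\le A\le\sigma$ and $\bP(y)\sim\varphi(y)/y$,
$$\frac{a^\chi\,\EE\bP(a/A)}{\bP(a/\sigma)}\sim\frac12\sum_{\ell\ge0}y_\ell^\chi\,\EE\Big[\frac A\sigma\exp\Big(-\frac{y_\ell^2V}{2\sigma^2A^2}\Big)\,\Big|\,L=\ell\Big].$$
The term of index $\ell$ is at most $y_\ell^\chi e^{-cy_\ell^2}$. So the terms with $y_\ell\notin[1/K,K]$ have a sum tending to $0$ as $K\to\infty$, uniformly in $a$. In the remaining terms $\ell\to\infty$, hence $A\to\sigma$ uniformly. The right-hand side is therefore $\Psi(\log a)+o(1)$.

$ii)$ Here $A^2=\sum_{j\ge0}\beta^{2j}(L_j+1)$ with i.i.d.\ copies $L_j$ of $L$. Thus
$$\EE e^{tY}=\prod_{j\ge0}\big(2e^{-t^2\beta^{2j}/2}-1\big)^{-1},\qquad|t|<\lambda .$$
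Write $Y=G+\beta Y'$ with $G=\ep_0+\dots+\ep_L$. Let $(B_\ell)$ be a random walk with $\mathcal N(\lambda,1)$ steps. As $e^{\lambda^2/2}=2$, exponential tilting gives
$$e^{\lambda a}\PP(G\ge a)=\sum_{\ell\ge1}\EE\big[e^{\lambda(a-B_\ell)};B_\ell\ge a\big].$$
By (A2), this is bounded on $\RR$ and tends to $\lambda^{-2}$. Dominated convergence yields $e^{\lambda a}\pi[a,\infty)\to\lambda^{-2}\EE e^{\lambda\beta Y}=C_\beta$.
\end{proof}

\subsection{The weakly stable case}
Let $\alpha>1$. For $0<b<\kappa$, the moments $\EE P_k^b=e^{k\Lambda(b)}$ decrease geometrically, so
\begin{equation}\label{mom}
\sup_n\EE|Y_n|^b+\EE|Y|^b+\EE A^b<\infty .
\end{equation}
Under $\PP_s$, let the $\theta_k$ be i.i.d.\ and equal to $\beta$ with probability $q_s=\beta^s/(\alpha^s+\beta^s)$, and to $\alpha$ otherwise. The operator $Tf(t)=\EE f(t-S_1)$ satisfies
\begin{equation}\label{tilt}
T^mf(t)=e^{m\Lambda(s)-st}\,\EE_s\big[e^{s(t-S_m)}f(t-S_m)\big].
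\end{equation}
Following Goldie \cite{Go}, we introduce
$$z(t)=\pi[e^t,\infty),\qquad d=z-Tz,\qquad g(t)=e^{\kappa t}d(t).$$
If $\log\alpha$ and $\log\beta$ generate a dense subgroup of $\RR$, let $H$ be the constant $\mu^{-1}\int g$. If they generate $\ell\ZZ$, let $H(t)=\mu^{-1}\ell\sum_{j\in\ZZ}g(t+j\ell)$. In both cases $H(t-S_m)=H(t)$.

\begin{lemma}\label{L1}
The function $d$ is positive and continuous, and $\sup_te^{st}d(t)<\infty$ for each $s\in(0,\kappa+1)$. The function $H$ is uniformly continuous and bounded away from $0$ and $\infty$. Moreover $z(t)\sim H(t)e^{-\kappa t}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $A^2=1+B^2$ with $B=\theta_1A'$. For $a=e^t$,
$$d(t)=\EE\big[\bP(a/A)-\bP(a/B)\big]=\EE\int_B^A\frac ay\,\varphi\Big(\frac ay\Big)\frac{dy}y\le Ca^{-s}\,\EE[A^s-B^s].$$
The last expectation is finite by \eqref{mom}, because $0<A-B\le1$. This gives the claims on $d$. It also gives $g(t)\le Ce^{-c|t|}$, hence the claims on $H$. Since $S_m\to-\infty$ under $\PP$, we have $T^mz\to0$ and $z=\sum_{m\ge0}T^md$. By \eqref{tilt}, $e^{\kappa t}z(t)=\sum_m\EE_\kappa g(t-S_m)$, and (A2) applies.
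\end{proof}

We need the behavior of the truncated renewal sum $I_n=\sum_{m=0}^nT^md$.

\begin{prop}\label{P2}
Let $t_n\to\infty$ with $\limsup t_n/n\le\mu$, and put $G_n=\PP_\kappa(S_n\ge t_n)$. For large $n$, define $s_n\ge\kappa$ by $\Lambda'(s_n)=\max(\mu,t_n/n)$. Then, uniformly for $t-t_n$ in a bounded set,
\begin{equation}\label{In}
I_n(t)\sim H(t)e^{-\kappa t}G_n .
\end{equation}
Moreover
\begin{equation}\label{small}
n^{-1/2}e^{n\Lambda(s_n)-s_nt_n}=o\big(e^{-\kappa t_n}G_n\big).
\end{equation}
\end{prop}

\begin{proof}
Let $t=t_n+O(1)$. By passing to subsequences, we may assume that $(t_n-\mu n)/\sqrt n$ is either bounded above or tends to $+\infty$.

In the first case $G_n$ is bounded away from $0$, by the central limit theorem. The function $U(y)=e^{\kappa y}z(y)$ is bounded, and $U(y)-H(y)\one_{y>0}\to0$ as $|y|\to\infty$. By (A1), $|t-S_{n+1}|\to\infty$ in $\PP_\kappa$-probability. Since $I_n=z-T^{n+1}z$, we get
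$$e^{\kappa t}I_n(t)=U(t)-\EE_\kappa U(t-S_{n+1})=H(t)G_n+o(1).$$
Also $s_n$ minimizes $n\Lambda(s)-st_n$ on $[\kappa,\infty)$, which gives \eqref{small}.

In the second case put $\delta_n=s_n-\kappa$ and $\Lambda_n=\Lambda(s_n)$. Then $\delta_n\to0$, $\delta_n\sqrt n\to\infty$ and $\Lambda_n\sim\mu\delta_n$. Let $v_n=\varphi(0)/\sqrt{n\Lambda''(\kappa)}$. By (A1),
\begin{equation}\label{Gn}
G_n=e^{n\Lambda_n-\delta_nt_n}\,\EE_{s_n}\big[e^{-\delta_n(S_n-t_n)};S_n\ge t_n\big]\sim e^{n\Lambda_n-\delta_nt_n}\,v_n/\delta_n .
\end{equation}
This proves \eqref{small}. With $g_n(y)=e^{s_ny}d(y)$, formula \eqref{tilt} gives
\begin{equation}\label{sum}
e^{\kappa t}I_n(t)=e^{n\Lambda_n-\delta_nt}\sum_{k=0}^ne^{-k\Lambda_n}\,\EE_{s_n}g_n(t-S_{n-k}).
\end{equation}
We have $g_n\to g$ locally uniformly and $g_n(y)\le Ce^{-c|y|}$ for large $n$. Fix $K$. As $K/\delta_n=o(\sqrt n)$, (A1) shows that, uniformly for $k\le K/\delta_n$,
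$$\EE_{s_n}g_n(t-S_{n-k})=v_n\big(\bar g(t-(n-k)\log\alpha)+o(1)\big),\qquad\bar g(y)=h\sum_{j\in\ZZ}g(y+jh).$$
For every $k$ the left-hand side is at most $C(n-k+1)^{-1/2}$. Splitting at $k=n/2$, we see that the terms with $k>K/\delta_n$ contribute at most
$$Cv_n\delta_n^{-1}e^{-\mu K/2}+Cne^{-n\Lambda_n/2}$$
to the sum in \eqref{sum}. The last term is $o(v_n)$.

The function $\bar g$ is continuous and $h$-periodic, and
$$\frac1m\sum_{k=0}^{m-1}\bar g(y+k\log\alpha)\to\mu H(y)\quad\text{uniformly in }y.$$
This is Weyl's theorem if $(\log\alpha)/h$ is irrational, and an average over a finite orbit otherwise. Abel means are convex combinations of Ces\`aro means, so they have the same uniform limit. Letting $n$ and then $K$ tend to infinity, we find that the sum in \eqref{sum} is equivalent to $v_n\mu H(t)/\Lambda_n\sim v_nH(t)/\delta_n$. Comparison with \eqref{Gn} proves \eqref{In}.
\end{proof}

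\section{Local densities up to the maximal value}

\subsection{The strictly stable and borderline cases}

\begin{theorem}\label{T1}
Let $\alpha\le1$, $a_n\to\infty$ and $m_n=2^n\pi[a_n,\infty)$.

$i)$ If $m_n\to\infty$, then $Z_n[a_n,\infty)/m_n\to1$ in probability. The convergence is almost sure if $m_n/\log n\to\infty$.

$ii)$ If $m_n\to m\in[0,\infty)$, then $Z_n[a_n,\infty)$ converges in law to a Poisson variable of mean $m$.
\end{theorem}

The proof discards the noise terms of very small weight. Each individual then depends on only $e^{o(n)}$ others. Near the maximum, the next lemma excludes simultaneous exceedances among dependent individuals.

\begin{lemma}\label{L2}
Let $b\sim\sigma\lambda\sqrt n$ if $\alpha<1$, and $b\sim\lambda n/2$ if $\alpha=1$. Consider a graph without loops on $\GG_n\setminus\{0^n\}$, with maximal degree $e^{o(n)}$. Then for large $n$,
$$\sum_{u,v\ \mathrm{adjacent}}\PP(X_u\ge b,\,X_v\ge b)\le e^{-cn}.$$
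\end{lemma}

\begin{proof}
Let $\alpha<1$. For $u\ne v$ we have $\Var(X_u-X_v)\ge\Var(\eta_u-\eta_v)\ge2(1-|\rho|)$. Each $X_u$ has variance at most $\sigma^2$, so $\Var(X_u+X_v)\le4\sigma^2/(1+c)$. The means are bounded. Hence $\PP(X_u+X_v\ge2b)\le2^{-(1+c)n+o(n)}$, which suffices.

Let $\alpha=1$. Write $u=u^*0^\ell$, where $u^*$ ends with a $1$. Then $X_u=X_{u^*}+J_u$, where $J_u$ has law $\mathcal N(0,\ell)$ and is independent of $X_{u^*}$. Note that $\EE e^{\lambda J_u}=2^\ell$. For $u\ne v$, the sums $J_u$ and $J_v$ involve disjoint sets of noise pairs, so they are independent.

Fix $t\in(\lambda,\lambda/\beta)$. The sum of $\EE e^{tX_w}$ over the $w\in\GG_k$ ending with a $1$ is
$$2^{k-1}e^{t^2/2}\,\EE e^{t\beta Y_{k-1}}\le C2^k\,\EE e^{t\beta Y}\le C2^k,$$
by Proposition \ref{P1}. Since $2^ne^{-\lambda b}=e^{o(n)}$, Markov's inequality gives, for $0<\gamma<\lambda/2$,
\begin{align*}
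\sum_u\PP(X_u\ge b,\,X_{u^*}>\gamma n)&\le\sum_u\EE e^{\lambda(X_u-b)+(t-\lambda)(X_{u^*}-\gamma n)}\le e^{-(t-\lambda)\gamma n+o(n)},\\
\sum_u\PP(J_u\ge b-\gamma n)&\le n2^ne^{-\lambda(b-\gamma n)}=e^{\lambda\gamma n+o(n)}.
\end{align*}
Also $\PP(J_v\ge b-\gamma n)\le e^{-(\lambda/2-\gamma)^2n/2+o(n)}$ for every $v$. The sum in the lemma is thus at most
$$e^{o(n)}\big(e^{-(t-\lambda)\gamma n}+e^{\lambda\gamma n-(\lambda/2-\gamma)^2n/2}\big),$$
and we choose $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By monotonicity in the level, we may assume $m_n\ge n^{-2}$. Then $a_n=O(n)$.

\emph{Truncation.} Let $\mathcal V_n$ be the set of words $v$ with $|v|\le n$ and $\Pi_v\ge e^{-\sqrt n}$. These words contain $O(\sqrt n)$ ones, so $D_n:=2n\,\#\mathcal V_n=e^{o(n)}$.

For $u\in\GG_n\setminus\mathcal V_n$, take in \eqref{dec} the largest $K$ with $\Pi_u/\Pi_{u|K}<e^{-\sqrt n}$, and let $\widetilde X_u$ be the sum over $k>K$. Put $\zeta_n=e^{-\sqrt n/2}$. The variable $X_{u|K}$ is Gaussian, with bounded mean and variance at most $n$. So $\PP(|X_u-\widetilde X_u|>\zeta_n)\le e^{-n^2}$ for large $n$. Set
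$$Z_n^\pm=\#\{u\in\GG_n\setminus\mathcal V_n:\widetilde X_u\ge a_n\mp\zeta_n\},\qquad Z_n^\circ=\#\{u\in\GG_n\cap\mathcal V_n:X_u\ge a_n\}.$$
Almost surely, for large $n$,
\begin{equation}\label{sand1}
Z_n^-\le Z_n[a_n,\infty)\le Z_n^++Z_n^\circ .
\end{equation}
Call $u$ and $v$ neighbors if $\widetilde X_u$ and $\widetilde X_v$ involve a common noise pair. Each $\widetilde X_u$ involves at most $n$ pairs, and each pair is involved in at most $2\#\mathcal V_n$ of these variables. So $u$ has at most $D_n$ neighbors, itself included.

\emph{The mean.} Let $\tau=\min\{k:P_k<e^{-\sqrt n}\}$ and write $Y=\sum_{k<\tau}P_k\ep_k+P_\tau Y'$. Then
$$\EE Z_n^\pm=2^n\,\PP(Y-P_\tau Y'\ge a_n\mp\zeta_n,\ \tau\le n).$$
By Proposition \ref{P1}, $\PP(|P_\tau Y'|>\zeta_n)\le e^{-n^2}$ for large $n$, and $\pi[a_n\pm2\zeta_n,\infty)\sim\pi[a_n,\infty)$. Therefore
\begin{equation}\label{mean}
|\EE Z_n^\pm-m_n|\le o(m_n)+2^n\PP(Y\ge a_n,\tau>n),\qquad 2^n\PP(\tau>n)\le D_n .
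\end{equation}

\emph{Indices with $m_n\ge n^2D_n$.} Here $Z_n^\circ\le m_n/n^2$ and $\EE Z_n^\pm\sim m_n$. Moreover $\Var Z_n^\pm\le D_n\EE Z_n^\pm$. For each $\epsilon>0$, Chebyshev's inequality gives $\PP(|Z_n^\pm-m_n|>\epsilon m_n)=O(n^{-2})$.

\emph{Indices with $m_n<n^2D_n$.} Here $\log m_n=o(n)$. By Proposition \ref{P1}, $b=a_n-1$ satisfies the assumption of Lemma \ref{L2}. Gaussian tail bounds give $\PP(X_u\ge b)\le e^{-cn}$ for all $u\in\GG_n$. Writing $Y=\sum_{k<n}P_k\ep_k+P_nY'$, we also get $\PP(Y\ge a_n\mid\theta_1,\dots,\theta_n)\le e^{-cn}$. Hence $\EE Z_n^\circ$ is exponentially small, and $\EE Z_n^\pm\sim m_n$ by \eqref{mean}.

Apply (A3) to $Z_n^\pm$. We have $b_1\le CD_nm_ne^{-cn}$, and $b_2\le e^{-cn}+2\cdot4^ne^{-n^2}$ by Lemma \ref{L2}. Thus, for large $n$,
\begin{equation}\label{tv}
d_{TV}\big(Z_n^\pm,\ \mathrm{Poisson}(\EE Z_n^\pm)\big)\le e^{-cn}.
\end{equation}
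Together with \eqref{sand1}, this proves $ii)$. It also gives $\PP(|Z_n^\pm-m_n|>\epsilon m_n)\le2e^{-c_\epsilon m_n}+e^{-cn}$. Part $i)$ follows from the bounds for the two sets of indices, \eqref{sand1} and the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
For $\alpha<1$, the scale $\log n$ in $i)$ is optimal. Suppose $m_n\to\infty$ and $m_n=O(\log n)$. For small $\epsilon$ and large $n$, \eqref{tv} and Stirling's formula give $\PP(Z_n^-\ge(1+\epsilon)m_n)\ge n^{-1/4}$. The variable $Z_n^-$ involves only the noise of the last $O(\sqrt n)$ generations, so these events are independent along $n=j^3$ for large $j$. They occur infinitely often, and almost sure convergence fails.
\end{remark}

\begin{corollary}
If $\alpha<1$, define $b_n$ by $2^n\pi[b_n,\infty)=1$. Then
$$b_n=\sigma\lambda\sqrt n-\frac{\sigma(1+\chi)\log n}{2\lambda\sqrt n}+O(n^{-1/2}),\qquad\PP\Big(\frac{\lambda\sqrt n}\sigma(M_n-b_n)<y\Big)\to e^{-e^{-y}}.$$
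If $\alpha=1$, then $M_n=\lambda n/2+O(\log n)$ a.s.\ and
$$\PP(M_n-\lambda n/2<y)\to\exp(-C_\beta e^{-\lambda y}).$$
\end{corollary}

\begin{proof}
We have $\{M_n<a\}=\{Z_n[a,\infty)=0\}$, so the expansion and the limits follow from Proposition \ref{P1} and Theorem \ref{T1}\,$ii)$. By Theorem \ref{T1}\,$i)$, $M_n$ is eventually at least the level at which $m_n=n$. By \eqref{sand1}, \eqref{tv} and the Borel--Cantelli lemma, it is eventually below the level at which $m_n=n^{-2}$.
\end{proof}

\subsection{The weakly stable case}
Let $\alpha>1$. We first define the random limits. Their properties are established in the proof.

For $p\in(0,q_\kappa)$, let $\QQ_p$ be the law of a ray $\xi\in\{0,1\}^{\mathbb N}$ whose letters are i.i.d.\ and equal to $1$ with probability $p$. Set
$$W_\xi=x_0+\sum_{k\ge1}\frac{\eta_{\xi|k}}{\Pi_{\xi|k}},\qquad V_p(x)=\sum_{i\in\ZZ}\Big(\frac{1-p}p\Big)^i\,\QQ_p\big(\xi:W_\xi\ge xe^{hi}\big)\quad(x>0).$$
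For a finite word $w$, set
$$L_w=\alpha^{-|w|}\Big(X_w+\sum_{k\ge1}\alpha^{-k}\eta_{w0^k}\Big),$$
so that $L_{w0}=L_w$. Let $\mathcal W$ consist of $\varnothing$ and the words ending with a $1$, and let $M=\sup_{w\in\mathcal W}L_w$.

\begin{theorem}\label{T2}
Assume $\alpha>1$ and $\alpha\beta<1$.

$i)$ Almost surely, for every sequence $a_n\to\infty$ with $\limsup n^{-1}\log a_n\le\mu$,
$$Z_n[a_n,\infty)\sim\EE Z_n[a_n,\infty)\sim2^n\,\pi[a_n,\infty)\,\PP_\kappa(S_n\ge\log a_n).$$

$ii)$ Let $p\in(0,q_\kappa)$. Almost surely, $V_p$ is finite, positive and continuous, and for all integers $j_n$ with $j_n/n\to p$ and all $x_n\to x\in(0,\infty)$,
$$Z_n[x_n\alpha^{n-j_n}\beta^{j_n},\infty)\sim V_p(x)\binom n{j_n}.$$
For each $x$, the law of $V_p(x)$ has unbounded support.

$iii)$ Almost surely $0<M<\infty$. Fix $x>0$ and put
$$R=\lfloor h^{-1}\log(M/x)\rfloor,\qquad N=\#\{w\in\mathcal W:L_w\ge xe^{hR}\}.$$
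Almost surely, $1\le N<\infty$, and for all integers $j_n=o(n)$ and all $x_n\to x$,
$$Z_n[x_n\alpha^{n-j_n}\beta^{j_n},\infty)=(N+o(1))\binom n{j_n+R}.$$
\end{theorem}

Every level can be written as $x_n\alpha^{n-j_n}\beta^{j_n}$ with $j_n\in\ZZ$ and $x_n\in[1,e^h)$, and $\mu=\log\alpha-hq_\kappa$. So, up to passing to subsequences, the theorem covers every $a_n\to\infty$ with $a_n\le\alpha^{n+o(n)}$. By $iii)$, higher levels are eventually not reached. In $i)$, the last factor tends to $\bP(y)$ when $(\log a_n-\mu n)/\sqrt{n\Lambda''(\kappa)}\to y\in[-\infty,\infty)$.

\medskip
For $i)$, we introduce the empirical versions of $z$ and $d$:
$$z_k(t)=2^{-k}Z_k[e^t,\infty),\qquad d_0=z_0,\qquad d_k=z_k-Tz_{k-1}\quad(k\ge1).$$
By telescoping, $z_n=\sum_{k=0}^nT^{n-k}d_k$. In other words,
\begin{equation}\label{duh}
z_n=I_n+\mathcal R_n,\qquad\mathcal R_n=\sum_{k=0}^nT^{n-k}(d_k-d).
\end{equation}
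The function $d_k$ counts only the individuals that their last noise term moves across the level. For this reason it is integrable against weights growing faster than $e^{\kappa t}$, uniformly in $k$. The next lemma uses this to control all levels at once.

\begin{lemma}\label{L3}
There is $r<1$ such that
\begin{equation}\label{lln}
\sup_t\EE|z_k(t)-z(t)|\le Cr^k
\end{equation}
and such that the following random variable has finite expectation:
$$\Xi=\sum_{k\ge0}r^{-k}\int_\RR\big(e^{\kappa t}+e^{(\kappa+1/2)t}\big)\,|d_k(t)-d(t)|\,dt .$$
\end{lemma}

\begin{proof}
Fix $0<b<\min(1,\kappa)$, and let $Y_m^x$ be $Y_m$ with initial value $x$. For $m\geq1$ we have $Y_m^x-Y=P_m(x-Y')$. Conditioning on everything except $\ep_0$ gives, for all $a$,
$$|\PP(Y_m^x\ge a)-\pi[a,\infty)|\le\EE\min(1,P_m|x-Y'|)\le Ce^{m\Lambda(b)}(1+|x|^b).$$
Let $l=\lfloor k/2\rfloor$ and condition on the generations up to $l$. Then $z_k(t)$ is the average of $2^l$ independent variables with values in $[0,1]$. Their means are $\PP(Y^x_{k-l}\ge e^t)$ evaluated at $x=X_w$, $w\in\GG_l$. By \eqref{mom}, the left-hand side of \eqref{lln} is at most $2^{-l/2}+Ce^{(k-l)\Lambda(b)}\le Cr_0^k$ for some $r_0<1$. In particular $f_k(t):=\EE|d_k(t)-d(t)|\le Cr_0^k$.

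For $k\ge1$ we have
$$d_k(t)=2^{-k}\sum_{u\in\GG_k}\big(\one_{X_u\ge e^t}-\one_{X_u-\eta_u\ge e^t}\big).$$
With $s=\kappa+3/4$, it follows that
\begin{align*}
\int e^{st}|d_k(t)|\,dt&\le\frac{2^{-k}}s\sum_{u\in\GG_k}\big|(X_u)_+^s-(X_u-\eta_u)_+^s\big|\\
&\le C2^{-k}\sum_{u\in\GG_k}\big(|\eta_u|^s+|\eta_u|\,|X_u-\eta_u|^{(s-1)_+}\big).
\end{align*}
The variables $\eta_u$ and $X_u-\eta_u$ are independent, and $s-1<\kappa$. So \eqref{mom} and Lemma \ref{L1} give $\sup_k\int e^{st}f_k(t)\,dt<\infty$. Splitting the integral at $t=\epsilon k$, we obtain
$$\int\big(e^{\kappa t}+e^{(\kappa+1/2)t}\big)f_k(t)\,dt\le Cr_0^ke^{(\kappa+1/2)\epsilon k}+Ce^{-\epsilon k/4}.$$
For small $\epsilon$ this decreases geometrically. It remains to take $r$ close enough to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,$i)$]
Let $s\in[\kappa,\kappa+1/2]$. Under $\PP_s$, the atoms of $S_m$ are spaced by $h$ and have mass at most $C/\sqrt{m+1}$. Hence \eqref{tilt} gives, for any measurable $f$,
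$$\int_{t-h}^{t+h}|T^mf(y)|\,dy\le\frac{Ce^{m\Lambda(s)-st}}{\sqrt{m+1}}\int_\RR e^{sy}|f(y)|\,dy .$$
Now $\Lambda(s)\ge0$ and $\sum_{k\le n}r^k(n-k+1)^{-1/2}\le Cn^{-1/2}$. Therefore, for all $n\ge1$, all $t$ and all such $s$,
\begin{equation}\label{key}
\int_{t-h}^{t+h}|\mathcal R_n(y)|\,dy\le C\,\Xi\;n^{-1/2}e^{n\Lambda(s)-st}.
\end{equation}
Work on the event $\{\Xi<\infty\}$. Take $t=t_n=\log a_n$ and $s=s_n$ as in Proposition \ref{P2}, noting that $s_n\to\kappa$. By \eqref{small}, the right-hand side of \eqref{key} is $o(e^{-\kappa t_n}G_n)$.

Since $z_n$ is nonincreasing, for $0<\epsilon<h$ we have
$$\frac1\epsilon\int_{t_n}^{t_n+\epsilon}z_n(y)\,dy\le z_n(t_n)\le\frac1\epsilon\int_{t_n-\epsilon}^{t_n}z_n(y)\,dy .$$
By \eqref{duh}, \eqref{key} and \eqref{In}, the two bounds are equivalent to $G_n$ times the corresponding averages of $H(y)e^{-\kappa y}$. The function $H$ is uniformly continuous and bounded away from $0$. Letting $\epsilon\to0$, we get
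$$z_n(t_n)\sim H(t_n)e^{-\kappa t_n}G_n\sim z(t_n)G_n .$$
As $\EE\,\Xi<\infty$, the same argument applies to $\EE z_n$.
\end{proof}

In the other two regimes, only the noise of the first generations matters. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{noise}
|\eta_u|\le C_\omega|u|\quad\text{for all }u\ne\varnothing .
\end{equation}
For $a>0$ and $2\le K\le n$, put $B_m(a)=\#\{v\in\GG_m:\Pi_v\ge a\}$ and
$$Z_n^K(a)=\sum_{w\in\GG_K,\,X_w>0}B_{n-K}\Big(\frac a{X_w}\Big),\qquad E_n^K(a)=\sum_{k=K+1}^n2^kB_{n-k}\Big(\frac a{C_\omega k^3}\Big).$$
We use the standard splitting with weights $k^{-2}$, as in \cite{BCDZ}. For all but at most $E_n^K(a)$ individuals $u\in\GG_n$, each term $k>K$ of \eqref{dec} is at most $a/k^2$ in absolute value. The sum of these terms is then at most $a/K$ in absolute value. Hence
\begin{equation}\label{sand2}
Z_n^K\big(a+\tfrac aK\big)-E_n^K(a)\le Z_n[a,\infty)\le Z_n^K\big(a-\tfrac aK\big)+E_n^K(a).
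\end{equation}
In the two proofs below we write $c_n=\alpha^{n-j_n}\beta^{j_n}$.

\begin{proof}[Proof of Theorem \ref{T2}\,$ii)$]
Let $s>\kappa$ satisfy $q_s=p$. Then $(1-p)/p=e^{sh}$ and $\Lambda(s)>0$.

\emph{The limit.} We have $\int\Pi_{\xi|k}^{-s}\,d\QQ_p=e^{-k\Lambda(s)}$. By \eqref{noise}, the series $|x_0|+\sum_k|\eta_{\xi|k}|/\Pi_{\xi|k}$ therefore belongs to $L^s(\QQ_p)$. Moreover
$$V_p(x)=\int F(W_\xi/x)\,d\QQ_p(\xi),\qquad F(y)=\sum_{i\in\ZZ}e^{shi}\one_{y\ge e^{hi}}\le Cy_+^s ,$$
so $V_p$ is finite.

For two distinct rays, $W_\xi-W_{\xi'}$ contains a nondegenerate Gaussian term independent of all its other terms. So it vanishes with probability $0$. By Fubini's theorem, the law of $W_\xi$ under $\QQ_p$ almost surely has no atom. Dominated convergence then shows that $V_p$ is continuous. It also shows that
\begin{equation}\label{VK}
V^K\big(x\pm\tfrac xK\big)\underset{K\to\infty}\longrightarrow V_p(x),\qquad\text{where }V^K(x)=\int F\Big(\frac{X_{\xi|K}}{x\,\Pi_{\xi|K}}\Big)d\QQ_p(\xi).
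\end{equation}

For $w\in\GG_k$, consider the event that $\sum_{l\geq1}\eta_{w(\xi|l)}/\Pi_{\xi|l}\ge0$ on a set of rays of positive $\QQ_p$-measure. By symmetry it has probability at least $1/2$. These events are independent of each other and of the generations up to $k$. Hence
\begin{equation}\label{pos}
\PP\big(\QQ_p(W_\xi>0)=0\big)\le\EE\,2^{-Z_k[1,\infty)},
\end{equation}
which tends to $0$ by \eqref{lln}. So $V_p$ is positive.

Adding $y>0$ to both $\eta_0$ and $\eta_1$ increases every $W_\xi$ by at least $y/\alpha$. The pair $(\eta_0,\eta_1)$ has full support and is independent of the remaining noise. Thus $V_p(x)$ has unbounded support.

\emph{The main term.} Sorting individuals by their number $j_n+i$ of ones, we get
$$Z_n^K(xc_n)=\sum_{w\in\GG_K}\ \sum_{i:\,xe^{hi}\le X_w/\Pi_w}\binom{n-K}{j_n+i-|w|_1}.$$
After division by $\binom n{j_n}$, the summand tends to $p^{|w|_1}(1-p)^{K-|w|_1}e^{shi}$. The index $i$ is bounded above. For $i<0$ the ratio is at most $(j_n/(n-j_n))^{|i|}$, and $p<1/2$. So $Z_n^K(xc_n)/\binom n{j_n}\to V^K(x)$.

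\emph{The error term.} Define $s_n\to s$ by $q_{s_n}=j_n/n$. Tilting and (A1) give
$$B_m(a)\le\frac{C\,(2e^{\Lambda(s_n)})^m\,a^{-s_n}}{\sqrt{m+1}},\qquad\binom n{j_n}\ge\frac{c\,(2e^{\Lambda(s_n)})^n\,c_n^{-s_n}}{\sqrt n}.$$
Since $n\le k(n-k+1)$ for $1\le k\le n$, we obtain for fixed $x$
$$\limsup_{n\to\infty}\frac{E_n^K(xc_n)}{\binom n{j_n}}\le C_{\omega,x}\sum_{k>K}k^{3s+1}e^{-k\Lambda(s)/2}\underset{K\to\infty}\longrightarrow0 .$$
With \eqref{sand2} and \eqref{VK}, this proves the statement for $x_n=x$, simultaneously for all $x$. The case $x_n\to x$ follows by monotonicity and the continuity of $V_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,$iii)$]
\emph{The limit.} By \eqref{dec} and \eqref{noise}, the family $\alpha^{-|w|}X_w$ is bounded and
\begin{equation}\label{Lw}
\max_{w\in\GG_k}|L_w-\alpha^{-k}X_w|\to0\qquad(k\to\infty).
\end{equation}
So $M<\infty$. The argument for \eqref{pos}, applied to the single ray $00\cdots$, gives $M>0$.

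For $w=v1$, \eqref{Lw} yields $L_w=e^{-h}L_v+o(1)\le e^{-h}M+o(1)$ as $|w|\to\infty$. So for each $y>e^{-h}M$, only finitely many $w\in\mathcal W$ satisfy $L_w\ge y$. In particular $M$ is attained. Since $e^{-h}M<xe^{hR}\le M$, we get $1\le N<\infty$.

\emph{The main term.} Each $L_w$ is a nondegenerate Gaussian variable, so almost surely none lies in $xe^{h\ZZ}$. Deleting final zeros maps $\GG_K$ bijectively onto the words of $\mathcal W$ of length at most $K$. By \eqref{Lw} and the previous paragraph, we can thus fix a large $K$ with the following property. For every $x'$ with $|x'-x|\le2x/K$, exactly $N$ words $w\in\GG_K$ satisfy $\alpha^{-K}X_w\ge x'e^{hR}$, and none satisfies $\alpha^{-K}X_w\ge x'e^{h(R+1)}$.

Put $J=j_n+R=o(n)$. Uniformly in such $x'$,
$$Z_n^K(x'c_n)=\sum_{w\in\GG_K}\ \sum_{i:\,x'e^{hi}\le\alpha^{-K}X_w}\binom{n-K}{j_n+i}=(N+o(1))\binom nJ .$$
Indeed, for $J\ge0$ we have $\binom{n-K}J\sim\binom nJ$ and $\sum_{l<J}\binom nl=o\big(\binom nJ\big)$. For $J<0$ all the terms vanish.

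\emph{The error term.} A word $v$ counted by $B_{n-k}(x_nc_n/(C_\omega k^3))$ satisfies
$$h|v|_1\le hj_n-k\log\alpha+\log(C_\omega k^3/x_n).$$
Let $\delta=(\log\alpha)/(2h)$. If $K$ is large enough, this implies $|v|_1\le J-\delta k$ for all $k>K$. So $E_n^K(x_nc_n)=0$ if $J\le0$. Otherwise, for large $n$,
$$E_n^K(x_nc_n)\le\sum_{k>K}2^k\sum_{l\le J-\delta k}\binom nl\le2\binom nJ\sum_{k>K}2^k\Big(\frac J{n-J}\Big)^{\delta k}=o\Big(\binom nJ\Big).$$
We conclude by \eqref{sand2}.
\end{proof}

We now deduce the full growth rate and the exact range of the law of large numbers.

\begin{corollary}
For $1<c<\alpha$ and $p=h^{-1}\log(\alpha/c)$, almost surely
$$\lim_{n\to\infty}\frac1n\log Z_n[c^n,\infty)=\begin{cases}\log2-\kappa\log c&\text{if }c\le e^\mu,\\-p\log p-(1-p)\log(1-p)&\text{if }c>e^\mu.\end{cases}$$
Let $a_n\to\infty$. If $\limsup n^{-1}\log a_n\le\mu$, then $Z_n[a_n,\infty)/\EE Z_n[a_n,\infty)\to1$ a.s. Otherwise, no deterministic sequence $r_n>0$ satisfies $Z_n[a_n,\infty)/r_n\to1$ in probability.
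\end{corollary}

\begin{proof}
All but the last assertion follow directly from Theorem \ref{T2}, Lemma \ref{L1} and Stirling's formula. For the last one, pass to a subsequence along which $n^{-1}\log a_n\to\ell\in(\mu,\infty]$ and $a_n=x_n\alpha^{n-j_n}\beta^{j_n}$ with $x_n\to x>0$. We may also assume that $j_n$ is either bounded below or tends to $-\infty$.

If $\ell<\log\alpha$, then $Z_n[a_n,\infty)/\binom n{j_n}$ has a finite nonconstant limit. If $j_n\to-\infty$, then $Z_n[a_n,\infty)=0$ eventually. In the remaining case, $j_n=o(n)$ and $j_n$ is bounded below. Choose an integer $i$ with $j_n+i\ge0$ and $\PP(R<i)>0$. We also have $\PP(R>i)>0$, since $M\ge L_\varnothing$. The ratio $Z_n[a_n,\infty)/\binom n{j_n+i}$ tends to $0$ on $\{R<i\}$ and to $\infty$ on $\{R>i\}$. Each of these three behaviors excludes a deterministic equivalent.
\end{proof}

\begin{corollary}
If $\alpha>1$, then $\alpha^{-n}M_n\to M\in(0,\infty)$ almost surely.
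\end{corollary}

\begin{proof}
Apply Theorem \ref{T2}\,$iii)$ with $j_n=0$ and rational $x>0$. For large $n$, the count $Z_n[x\alpha^n,\infty)$ is positive if $x<M$ and zero if $x>M$.
\end{proof}

\section{Appendix}
We state the three classical results used above.

\smallskip
\noindent(A1) \emph{Local limit theorem for the binomial law.} Let $\beta<\alpha$. Uniformly for $s$ in a compact set and $y\in m\log\alpha+h\ZZ$,
$$\sqrt{m\Lambda''(s)}\;\PP_s(S_m=y)-h\,\varphi\Big(\frac{y-m\Lambda'(s)}{\sqrt{m\Lambda''(s)}}\Big)\to0\qquad(m\to\infty).$$
In particular $\PP_s(S_m=y)\le C/\sqrt{m+1}$. This is a consequence of Stirling's formula.

\smallskip
\noindent(A2) \emph{Key renewal theorem on the line} \cite[Chapter XI]{Fe}. Let $(B_m)$ be a random walk whose steps have mean $\nu\in(0,\infty)$. Let $f$ have finitely many discontinuities and satisfy $|f(t)|\le Ce^{-c|t|}$. Then $\sum_{m\ge0}\EE f(t-B_m)$ is bounded in $t$. As $t\to\infty$, it equals $\nu^{-1}\int f+o(1)$ if the steps are nonarithmetic, and $\nu^{-1}\ell\sum_jf(t+j\ell)+o(1)$ if their support generates $\ell\ZZ$.

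\smallskip
\noindent(A3) \emph{Chen--Stein bound} \cite[Theorem 1]{AGG}. Let $(\one_u)$ be finitely many indicators with means $p_u$. Suppose each $u$ has a neighborhood $\mathcal B_u\ni u$ such that $\one_u$ is independent of $(\one_v)_{v\notin\mathcal B_u}$. Put
$$b_1=\sum_u\sum_{v\in\mathcal B_u}p_up_v,\qquad b_2=\sum_u\sum_{v\in\mathcal B_u\setminus\{u\}}\EE[\one_u\one_v].$$
Then the total variation distance between $\sum_u\one_u$ and a Poisson variable with the same mean is at most $2(b_1+b_2)$.

\begin{thebibliography}{99}
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989), 9--25.
\bibitem{BB} V. Bansaye and S. V. Bitseki Penda. A phase transition for large values of bifurcating autoregressive models. arXiv preprint, December 2019; \emph{J. Theoret. Probab.} 34 (2021), 2081--2116.
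\bibitem{BBCM} J. Berestycki, \'E. Brunet, A. Cortines and B. Mallein. A simple backward construction of branching Brownian motion with large displacement and applications. arXiv:1810.05809.
\bibitem{Bi} J. D. Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20 (1992), 137--151.
\bibitem{BCDZ} D. Buraczewski, J. F. Collamore, E. Damek and J. Zienkiewicz. Large deviation estimates for exceedance times of perpetuity sequences and their dual processes. \emph{Ann. Probab.} 44 (2016); arXiv:1411.7693.
\bibitem{BDIM} D. Buraczewski, P. Dyszewski, A. Iksanov and A. Marynych. On perpetuities with gamma-like tails. arXiv:1703.02330.
\bibitem{CS} R. Cowan and R. Staudte. The bifurcating autoregression model in cell lineage studies. \emph{Biometrics} 42 (1986), 769--783.
\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
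\bibitem{Go} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.
\bibitem{GG} C. M. Goldie and R. Gr\"ubel. Perpetuities with thin tails. \emph{Adv. in Appl. Probab.} 28 (1996), 463--480.
\bibitem{Gu} J. Guyon. Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging. \emph{Ann. Appl. Probab.} 17 (2007), 1538--1569.
\bibitem{JO} P. R. Jelenkovi\'c and M. Olvera-Cravioto. Implicit renewal theory and power tails on trees. arXiv:1006.3295.
\bibitem{Ke} H. Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.
\bibitem{Kv} P. Kevei. Implicit renewal theory in the arithmetic case. arXiv:1609.07339.
\end{thebibliography}
\end{document}
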